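\documentclass[11pt]{article}
\usepackage[a4paper, total={16cm, 24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[inline]{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\nxt}{\operatorname{next}}

\title{\textbf{Seat Shares under Sequential Phragm\'en Need Not Converge}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\footnotesize\tableofcontents}
\newpage

\begin{abstract}
In approval-based apportionment, each voter approves some parties, and $k$ seats are to be divided among the parties. A classical rule for this task is sequential Phragm\'en. For two parties, its seat shares are known to converge as $k$ grows. Janson and \"Oberg left open whether they do so for any number of parties.

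We show that they do not. We give a profile with $23$ parties and integer vote counts in which, under every tie-breaking, the share of one party oscillates forever between $1/60$ and $1/30$. The representation of a group with more than $4.5\%$ of the votes oscillates as well. More generally, sequential Phragm\'en can execute any counter machine. Hence it is undecidable whether a party ever wins a seat and whether its share converges, even for a fixed list of ballots, and winner determination is PSPACE-hard when $k$ is written in binary. Our presentation resembles the use of price systems with unequal budgets to explain a given outcome: we fix an outcome and its explanation first, and then read off the electorate from the budgets.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many collective decisions hand out positions one at a time, with no natural bound on their number. Three examples are the following:
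\begin{enumerate*}
\item[(1)] \emph{Parliaments.} Voters may support several party lists, and the seats are assigned in sequence \citep{BGPSW24}.
\item[(2)] \emph{Rankings.} A feed mixes items from several sources, and each of its prefixes should reflect the interests of the readers \citep{SLBPE17}.
\item[(3)] \emph{Repeated decisions.} A group with stable preferences picks one of the same options every week \citep{LM23}.
\end{enumerate*}
In each case, one expects the preferences to determine the fraction of positions that an option receives in the long run.

Approval-based apportionment is a common model for these situations. Each voter approves a set of parties, and a party can receive any number of seats. A standard rule in this model is \emph{sequential Phragm\'en} \citep{Phr94}, under which voters earn money continuously and buy a seat for a party as soon as they can afford one. The rule satisfies proportional justified representation \citep{BFJL24} and never withdraws a seat when the house grows. A profile therefore yields an infinite sequence of seats, about which we ask:
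\begin{itemize}
\item[(Q1)] Does the share of each party among the first $k$ seats converge as $k\to\infty$?
\item[(Q2)] If the share of a party converges, can we compute its limit?
\item[(Q3)] Can we tell whether a party ever wins a seat, or whether it wins one of the first $k$ seats, without running the rule seat by seat?
\end{itemize}
If every voter approves a single party, the rule is the D'Hondt method and all three answers are positive. For two parties and arbitrary ballots, the answer to (Q1) is still positive \citep{MO15,JO17}. \citet{JO17} leave (Q1) open for more parties, and to our knowledge it has remained open since.

We answer all three questions in the negative. Our presentation resembles an idea of \citet{BKP26}, who explain a \emph{given} committee by a price system in which budgets are unknowns rather than being equal, and who interpret these budgets as voter weights. We describe our elections in similar terms (Section~\ref{sec:prelim}). We write down payments for a periodic schedule of seats and take the resulting budgets as vote counts. The actual purchases then deviate from the schedule by delays that evolve through averaging. This keeps the schedule stable, while very small differences between delays remain available for storing information.

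In Section~\ref{sec:construction}, we turn any counter machine into a profile on which the sequence of seats spells out the computation of the machine (Theorem~\ref{thm:sim}). In Section~\ref{sec:consequences}, we apply this to a five-state machine to obtain non-convergence (Theorem~\ref{thm:nonconv}), and to a universal machine to obtain undecidability (Theorem~\ref{thm:undec}). We also derive PSPACE-hardness for a given house size (Proposition~\ref{prop:pspace}). All results hold for every way of breaking ties.

\paragraph{Related Work}
We begin with the long-run behavior of voting rules. \citet{MO15} studied Phragm\'en's rule with two parties and observed that the limiting share depends on the votes like a devil's staircase. \citet{JO17} analyzed this case through a piecewise contraction of an interval; theirs is the work closest to ours. They also give conditions under which the shares of Thiele's sequential method converge for any number of parties. \citet{CMS19} study the related method of Enestr\"om and Phragm\'en, and \citet{Jan16} surveys all of these rules. On the computational side, \citet{FHH25} show that sequential Phragm\'en is P-hard when the candidates are listed individually.

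Price systems with equal budgets go back to \citet{PS20}, and the description of sequential Phragm\'en by continuous earnings appears in \citet{Sko21}. \citet{BKP26} allow unequal budgets and observe that lump-sum spending makes the rule react sharply to ties. They remove this sensitivity from their explanations, whereas we exploit it. None of their theorems is needed in our proofs.

Finally, several of our ingredients have precedents in dynamical systems. General piecewise affine maps can simulate Turing machines and counter machines \citep{KCG94,BBKPT01}. \citet{Maa96} stores unbounded information in phase differences between spiking neurons. Geometrically growing sojourn times are a known cause of non-convergent time averages \citep{Gau92}. These results do not apply to Phragm\'en's rule directly, as its dynamics are very restricted: up to an additive constant, each purchase time is a weighted average of earlier ones.

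\section{Preliminaries and Price Systems}\label{sec:prelim}

\subsection{General Definitions}
Let $C$ be a finite set of \emph{parties}. We group the voters into a finite set $V$ of \emph{blocs}. Bloc $i$ has an \emph{approval set} $A_i\subseteq C$ and a positive rational \emph{weight} $w_i$. Together, these data form a \emph{profile}. The \emph{supporters} of a party $c$ are $V[c]\coloneqq\{i\in V\mid c\in A_i\}$, and the \emph{weight of $c$} is their total weight. Scaling all weights does not affect the sequence of seats defined below. Thus every profile corresponds to an ordinary election with integer vote counts. We write $[d]\coloneqq\{1,\dots,d\}$.

\subsection{Sequential Phragm\'en and Price Systems: Formal Definitions}

\begin{definition}[Sequential Phragm\'en]
Starting at time $0$, each bloc $i$ earns money at rate $w_i$. Let $\tau(i)$ be the time of its last payment, where initially $\tau(i)=0$. At time $x$, the \emph{residual} of $i$ is $w_i(x-\tau(i))$, and the \emph{funds} of a party are the total residual of its supporters. As soon as some party has funds $1$, one such party receives the next seat, and all of its supporters pay their residuals. This is repeated forever.
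\end{definition}

We call any infinite sequence of seats obtained in this way a \emph{run}. The \emph{share} of a party after $k$ seats is the fraction of the first $k$ seats that it holds. The \emph{representation} of a bloc is the sum of the shares of the parties it approves.

A \emph{price system} for a list of seats specifies a non-negative payment of each bloc for each seat and a non-negative residual for each bloc. Blocs pay only for parties they approve, and each seat collects exactly $1$. The \emph{budget} of a bloc is the sum of its payments and its residual. Stopping a run at time $x$ yields a price system with budgets $w_ix$. It is \emph{residual-stable}, meaning that no party has funds above $1$.

\subsection{From Explanations to Elections: Intuition and Discussion}\label{sec:intuition}
This correspondence can be read backwards. Suppose that we prescribe a periodic schedule of purchases and explain it by payments, where each payment of a bloc is proportional to the time since its previous one. Dividing the budget of a bloc per period by the length of the period gives its weight. The rule will not follow the schedule exactly, because all blocs start with no money. However, the deviations behave well.

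\begin{observation}[Averaging of delays]\label{obs:avg}
Let $B$ be a set of blocs of total weight $\omega$, and suppose that $\sum_{i\in B}w_i(\theta-\theta_i)=1$. If each $i\in B$ last paid at time $\theta_i+e_i$, then the total residual of $B$ reaches $1$ at time $\theta+\sum_{i\in B}\frac{w_i}{\omega}e_i$.
\end{observation}
\begin{proof}
The total residual at time $x$ is $1+\omega(x-\theta)-\sum_{i\in B}w_ie_i$.
\end{proof}

Averaging makes the schedule robust, but it also makes the past fade. Information stored in a single delay is soon masked by the effects of later purchases. We therefore use the \emph{difference} between the purchase times of two parties with symmetric support.

\begin{example}[Twin parties]\label{ex:twins}
Two parties $S^+$ and $S^-$ each have two supporters, of weights $\pi$ and $\gamma$. The supporters of weight $\pi$ last paid when $S^+$ and $S^-$ won their last seats, at times $v^+$ and $v^-$. Both supporters of weight $\gamma$ have since paid for a third party at time $u$. Then $S^\pm$ is next affordable at time $(1+\pi v^\pm+\gamma u)/(\pi+\gamma)$. The gap $v^+-v^-$ is multiplied by exactly $\pi/(\pi+\gamma)$, whatever the value of $u$.
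\end{example}

Such a gap can only shrink. The \emph{ratio} of two gaps, however, can move in both directions, and it will serve as a counter.

\subsection{Counter Machines}

\begin{definition}[Counter machine]\label{def:machine}
A \emph{machine} with $d\ge1$ counters has a finite set $Q$ of states, a start state $q_1$, and initial counter values $z_0\in\mathbb{Z}_{\ge0}^d$. Each state $q$ has an \emph{update} $\Delta_q\in\{-1,0,1\}^d$, a \emph{tested counter} $j_q\in[d]$, a \emph{label} $\ell_q\in\{0,1\}$, and \emph{successors} $\nxt(q,0),\nxt(q,1)\in Q\setminus\{q,q_1\}$. We require $\Delta_{q_1}=0$. In step $n=1,2,\dots$, the machine computes
\[
z_n=z_{n-1}+\Delta_{q_n},\qquad
b_n=\begin{cases}1&\text{if }z_n(j_{q_n})>0,\\0&\text{otherwise,}\end{cases}
\qquad q_{n+1}=\nxt(q_n,b_n).
\]
\end{definition}

The usual counter programs, with increments, decrements, and zero tests, are of this form once we add a new start state and insert an idle state into each self-loop. We model halting by two idle states $h$ and $h'$ that alternate forever. Labels do not affect the computation; we use them to make it visible to a large group of voters.

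\section{Construction}\label{sec:construction}

Fix a machine $M$. We create three kinds of parties:
\begin{itemize}
\item an \emph{update party} $U_q$ for each $q\in Q$;
\item two \emph{test parties} $T_{q,0}$ and $T_{q,1}$ for each $q\in Q$;
\item two \emph{storage parties} $S_y^+$ and $S_y^-$ for each \emph{cell} $y\in[d]\times\{\uparrow,\downarrow\}$.
\end{itemize}
Let $N\coloneqq4d$ be the number of storage parties. We use the constants
\begin{equation}\label{eq:constants}
\gamma\coloneqq\frac1{100N},\qquad
\eta\coloneqq\frac{\gamma}{300|Q|},\qquad
\eps\coloneqq\frac{\eta}{100N},\qquad
\pi\coloneqq\frac{1-2\gamma}{6},\qquad
\lambda\coloneqq\frac{\pi}{\pi+\eps}.
\end{equation}
Since $\pi+\eps<1$, we have $\lambda<1-\eps$.

\subsection{A First Step: The Clock}\label{sec:clock}
We want the seats to come in \emph{rounds} of six time units. In each round, one update party should win at time $0$, every storage party at time $2$, and one test party at time $3$. Table~\ref{tab:prices} explains such a round by a price system. Each payment equals one sixth of the bloc's budget times the time since its previous payment. As in Section~\ref{sec:intuition}, we therefore give each of these \emph{clock blocs} one sixth of its budget as its weight.

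\begin{table}[ht]
\centering
\caption{The reference price system for one round. There are blocs $L_s$ and $P_s$ for each storage party $s$. The blocs $O_0$ and $O_1$ may exchange roles after each update.}\label{tab:prices}
\begin{tabular}{@{}lcccc@{}}
\toprule
Bloc & Storage party $s$ & Test party & Next update party & Budget\\
 & (time $2$) & (time $3$) & (time $6$) & \\
\midrule
$Z$ & & $0.27$ & $0.27$ & $0.54$\\
one of $O_0,O_1$ & & $0.23$ & $0.23$ & $0.46$\\
the other one & & & $0.46$ & $0.46$\\
$Y$ & & $0.50$ & & $0.50$\\
$L_s$ & $2\gamma$ & & $4\gamma=0.04/N$ & $6\gamma$\\
$P_s$ & $1-2\gamma$ & & & $1-2\gamma$\\
\bottomrule
\end{tabular}
\end{table}

The clock determines which kind of party wins next. It does not distinguish between the update parties, nor between the test parties, when their turn comes.

\subsection{The Simulating Profile}

\subsubsection{Overview}
We resolve these choices with two layers of much lighter blocs. \emph{Control blocs} of weight $\eta$ enforce the transitions of $M$. \emph{Memory blocs} of weight at most $3\eps$ maintain the counters and decide the tests. Table~\ref{tab:profile} lists the resulting profile $\mathcal P(M)$.

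\begin{theorem}\label{thm:sim}
Every run of sequential Phragm\'en on $\mathcal P(M)$ splits into consecutive rounds of $4d+2$ seats. Round $n$ consists of a seat for $U_{q_n}$, then one seat for each storage party in some order, and then a seat for $T_{q_n,b_n}$.
\end{theorem}

The proof is in Appendix~\ref{app:proof}.

\begin{table}[ht]
\centering
\caption{The profile $\mathcal P(M)$. Here $s$ ranges over the storage parties and $q$ over the states. Blocs of weight zero are omitted.}\label{tab:profile}
\begin{tabular}{@{}llll@{}}
\toprule
Layer & Bloc & Weight & Approved parties\\
\midrule
Clock & $Z$ & $27/300$ & all update parties, all test parties\\
 & $O_\ell$, $\ell\in\{0,1\}$ & $23/300$ & all update parties, all $T_{r,b}$ with $\ell_r=\ell$\\
 & $Y$ & $25/300$ & all test parties\\
 & $L_s$ & $\gamma$ & $s$, all update parties\\
 & $P_s$ & $\pi-\kappa_s$ & $s$\\
\midrule
Control & $F_q$ & $\eta$ & $U_q$, all $T_{r,b}$ with $\nxt(r,b)\ne q$\\
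 & $G_q$ & $\eta$ & $T_{q,0}$, $T_{q,1}$, all $U_r$ with $r\ne q$\\
\midrule
Memory & $K_s$ & $\kappa_s$ & $s$, $U_{q_1}$\\
 & $H_s$ & $\eps$ & $s$, all update parties that shrink the cell of $s$\\
 & $E_s$ & $\eps$ & $s$, all update parties, all test parties that read $s$\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{Detailed Description}
We now define $\kappa_s$ and the terms \emph{shrink} and \emph{read}, and describe the purpose of each bloc. The \emph{gap} of a cell $y$ in a round is the purchase time of $S_y^+$ minus that of $S_y^-$.

\paragraph{Control.}
A seat for $U_q$ empties all $G$-blocs except $G_q$. This gives $T_{q,0}$ and $T_{q,1}$ a lead over the other test parties. Likewise, a seat for $T_{q,b}$ empties all $F$-blocs except $F_{\nxt(q,b)}$, which gives the correct update party a lead.

\paragraph{Initialization.}
We split off a part $K_s$ of the bloc $P_s$ and let it also approve $U_{q_1}$. Its weight is
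\[
\kappa_s\coloneqq
\begin{cases}
3\eps\lambda^{z_0(j)}&\text{if }s=S^+_{(j,\uparrow)},\\
3\eps(1-\eps)&\text{if }s=S^+_{(j,\downarrow)},\\
0&\text{otherwise.}
\end{cases}
\]
The first seat thus delays each $S_y^+$ and opens a gap proportional to this weight. The party $U_{q_1}$ never wins again, so afterwards $K_s$ and $P_s$ act as one bloc of weight $\pi$.

\paragraph{Updates.}
We say that $U_q$ \emph{shrinks} the cell $(j,\uparrow)$ if $\Delta_q(j)=1$, and the cell $(j,\downarrow)$ if $\Delta_q(j)=-1$. As in Example~\ref{ex:twins}, all gaps are multiplied by a common factor in each round. The $H$-blocs multiply the gap of a shrunk cell by an additional factor $\lambda$. In round $n$, the ratio of the gaps of $(j,\uparrow)$ and $(j,\downarrow)$ will therefore be $\lambda^{z_n(j)}/(1-\eps)$.

\paragraph{Tests.}
Let $j=j_q$. We say that $T_{q,0}$ \emph{reads} $S^-_{(j,\uparrow)}$ and $S^+_{(j,\downarrow)}$, and that $T_{q,1}$ \emph{reads} $S^+_{(j,\uparrow)}$ and $S^-_{(j,\downarrow)}$. The funds of these two parties then differ by $\eps$ times the difference of the two gaps. However small this amount is, it decides the seat. Reading treats twins differently. The next update party empties all $E$-blocs at once, so this asymmetry never reaches the gaps.

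\section{Consequences}\label{sec:consequences}

\subsection{Non-Convergence}\label{sec:nonconv}
We first answer (Q1).

\begin{theorem}\label{thm:nonconv}
There is a profile with $23$ parties and integer vote counts such that, in every run of sequential Phragm\'en,
\begin{enumerate*}[label=(\alph*)]
\item the share of some party has limit inferior $1/60$ and limit superior $1/30$, and
\item the representation of some bloc with more than $4.5\%$ of the votes has limit inferior $2/15$ and limit superior $1/6$.
\end{enumerate*}
\end{theorem}
\begin{proof}
Let $M$ be the following machine with two counters and $z_0=(0,0)$.
\[
\begin{array}{c|ccccc}
q&\Delta_q&j_q&\nxt(q,0)&\nxt(q,1)&\ell_q\\\hline
q_1&(0,0)&1&\mathsf a&\mathsf a&0\\
\mathsf a&(0,1)&1&\mathsf a'&\mathsf a'&1\\
\mathsf a'&(-1,1)&1&\mathsf b&\mathsf a&1\\
\mathsf b&(1,0)&2&\mathsf b'&\mathsf b'&0\\
\mathsf b'&(1,-1)&2&\mathsf a&\mathsf b&0
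\end{array}
\]
The profile $\mathcal P(M)$ has $5+10+8=23$ parties, and we scale its weights to integers at the end. After its first step, $M$ performs \emph{$\mathsf a$-passes} $(\mathsf a,\mathsf a')$, which add $(-1,2)$ to the counters, and \emph{$\mathsf b$-passes} $(\mathsf b,\mathsf b')$, which add $(2,-1)$. Call a maximal sequence of passes of one kind a \emph{phase}. One $\mathsf a$-pass leads to $(-1,2)$, and two $\mathsf b$-passes then lead to $(3,0)$. For $m\ge1$, a phase starting at $(m,0)$ has $m$ passes and ends at $(0,2m)$, and symmetrically. Hence the phases have $1,2,3,6,12,24,\dots$ passes, and the odd phases consist of $\mathsf a$-passes.

After phase $i\ge2$, there have been $3\cdot2^{i-2}$ passes. For odd $i\ge3$, exactly $2^{i-1}$ of them are $\mathsf a$-passes. The fraction $\rho$ of $\mathsf a$-passes is thus $2/3$ after each such phase and $1/3$ after the next one, and it is monotone within each phase.

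By Theorem~\ref{thm:sim}, each pass corresponds to $20$ seats. The party $U_{\mathsf a}$ wins one of them in an $\mathsf a$-pass and none in a $\mathsf b$-pass. Its share is $\rho/20+o(1)$, which proves (a). The bloc $O_1$ approves four of the seats of an $\mathsf a$-pass and two of those of a $\mathsf b$-pass. Its representation is $(1+\rho)/10+o(1)$. Its weight is $23/300$, and the total weight is $5/3+10\eta+16\eps<1.67$. This proves (b).
\end{proof}

\subsection{Undecidability}
We turn to (Q2) and the first part of (Q3). We use the theorem of \citet{Min67} that there is a fixed two-counter program for which it is undecidable whether it halts on given initial counter values.

\begin{theorem}\label{thm:undec}
For each of the following tasks, there are a fixed list of approval sets and a party $c$ such that no algorithm solves the task when given the number of votes for each approval set:
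\begin{enumerate}[label=(\alph*)]
\item decide whether $c$ ever wins a seat;
\item given that the share of $c$ converges, compute its limit with additive error less than $1/40$;
\item decide whether the share of $c$ converges.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M$ be Minsky's program, in the form of Definition~\ref{def:machine}. The approval sets in $\mathcal P(M)$ do not depend on $z_0$, and the weights can be computed from $z_0$. Let $c=U_h$. If the program does not halt, then $c$ never wins a seat by Theorem~\ref{thm:sim}, and its share is $0$. If it halts, then $c$ eventually wins a seat in every second round, and its share tends to $1/20$. This proves (a) and (b).

For (c), we add two counters with initial value $0$. From the state $h$, we let the machine continue with the states $\mathsf a,\mathsf a',\mathsf b,\mathsf b'$ of Section~\ref{sec:nonconv}, acting on the new counters. Let $c=U_{\mathsf a}$. If the program does not halt, the share of $c$ is always $0$. Otherwise, as a pass now has $36$ seats, it oscillates between $1/108$ and $1/54$.
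\end{proof}

\subsection{Large House Sizes}
Running the rule takes time polynomial in the size of the profile and in $k$. For the D'Hondt method, time polynomial in the size of the profile and in $\log k$ suffices. Unless $\mathrm P=\mathrm{PSPACE}$, sequential Phragm\'en admits no such shortcut.

\begin{proposition}\label{prop:pspace}
Given a profile with individually listed voters, a party $c$, and a number $k$ in binary, it is PSPACE-hard to decide whether $c$ wins one of the first $k$ seats.
\end{proposition}
\begin{proof}
Fix a language in PSPACE and a one-tape Turing machine that decides it in polynomial space, and hence in exponential time. We use the standard simulation by three counters \citep{Min67,FMR68}. Two counters encode the tape to the left and to the right of the head as numbers in a fixed base, and the third is used to multiply and divide by the base. Each simulated step takes a number of steps linear in the counter values, which are at most exponential. The input can be written by linearly many additional states.

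From an input, we thus obtain in polynomial time a machine $M$ with $d=3$ and $z_0=0$, a state $h$, and a binary number $R$ such that $M$ visits $h$ within $R$ steps if and only if the input is accepted. By Theorem~\ref{thm:sim}, this holds if and only if $U_h$ wins one of the first $14R$ seats. All weights in $\mathcal P(M)$ are integer multiples of $\eps^2$, their sum is below $3$, and $1/\eps=O(|Q|)$. The profile can therefore be written with $O(|Q|^2)$ voters.
\end{proof}

\section{Conclusion}
We showed that a profile need not determine long-run seat shares under sequential Phragm\'en, and that no algorithm can tell in general whether it does so for a given party. Three questions remain. First, our counterexample has $23$ parties, while shares converge for two. We do not know the smallest number for which convergence fails, and in particular the case of three parties is still open. Second, the construction relies on exact equalities between the weights of twin blocs. It does not rule out that the shares converge for almost all vote vectors. Third, it would be interesting to see whether other rules with lump-sum payments can be programmed in the same way, starting from an explanation of the desired outcome.

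\newpage
\appendix

\section{Proofs for Section 3}\label{app:proof}

We prove Theorem~\ref{thm:sim} by induction over the rounds of an arbitrary run.

\subsection{Notation and Invariants}

The \emph{clock funds}, \emph{control funds}, and \emph{memory funds} of a party are the parts of its funds held by the respective layer, with one exception: we count $K_s$ towards the clock funds of $s$. For $U_{q_1}$, it counts towards the memory funds. The clock funds then grow at rate $76/300$ for an update party, $1/4$ for a test party, and $\pi+\gamma$ for a storage party. All three rates are at least $1/6$. Note that $\gamma\le1/400$. Each storage party has weight
\[
w\coloneqq\pi+\gamma+2\eps\in(1/6,1/5),
\]
so more than five time units pass between two of its seats. Different storage parties have disjoint sets of supporters, and their seats do not affect the clock or control funds of test parties.

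\begin{claim}\label{cl:light}
Consider a time $x$ with $x-\tau(i)\le15$ for all blocs $i$. Then the memory blocs hold less than $\eta$ in total, and the control and memory blocs together hold less than $\gamma/6$. In particular, if the clock funds of a party are due to reach $1$ at time $D$, then the party is not affordable at such a time $x<D-\gamma$.
\end{claim}
\begin{proof}
The memory blocs have total weight at most $2N\eps+\frac N2\cdot3\eps=0.035\eta$. Together with the control blocs, they have weight at most $\gamma/150+0.035\eta<\gamma/100$. Multiplying by $15$ gives both bounds. Before time $D-\gamma$, the clock funds are below $1-\gamma/6$.
\end{proof}

Of course, such a party is affordable at time $D$ at the latest, provided that the blocs holding its clock funds do not pay in the meantime.

Since $U_r$ is approved by $F_r$ and by all $G$-blocs but $G_r$, its control funds are
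\begin{equation}\label{eq:controlU}
\eta\bigl(\tau(G_r)-\tau(F_r)\bigr)
\end{equation}
plus a term that is the same for all update parties. Similarly, the control funds of $T_{r,b}$ are
\begin{equation}\label{eq:controlT}
\eta\bigl(\tau(F_{\nxt(r,b)})-\tau(G_r)\bigr)
\end{equation}
plus a term that is the same for all test parties.

We write $u_n$, $v_n(s)$, and $t_n$ for the times at which the update party, the storage party $s$, and the test party of round $n$ win. We set $t_0\coloneqq0$, and we denote the gap of a cell $y$ by $\delta_n(y)\coloneqq v_n(S_y^+)-v_n(S_y^-)$. Round $n$ is \emph{regular} if its seats are as stated in Theorem~\ref{thm:sim} and the following invariants hold:
\begin{enumerate}[label=(I\arabic*)]
\item The numbers $u_n$, $t_n-3$, and $v_n(s)-2$ for all $s$ lie in a common interval of length $1/2$.
\item We have $u_n-t_{n-1}\ge2$ and $t_n-t_{n-1}\le8$.
\item All gaps $\delta_n(y)$ are positive, and $\delta_n(j,\uparrow)/\delta_n(j,\downarrow)=\lambda^{z_n(j)}/(1-\eps)$ for all $j\in[d]$.
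\end{enumerate}

\begin{claim}\label{cl:read}
Suppose that (I3) holds for $n$ and that $\tau(E_s)=v_n(s)$ for all $s$. Then the memory funds of $T_{q_n,b_n}$ are strictly larger than those of $T_{q_n,1-b_n}$.
\end{claim}
\begin{proof}
Let $j=j_{q_n}$. The only memory blocs that approve a test party are the $E$-blocs of the two parties it reads. Hence the memory funds of $T_{q_n,0}$ minus those of $T_{q_n,1}$ equal $\eps\bigl(\delta_n(j,\uparrow)-\delta_n(j,\downarrow)\bigr)$. If $z_n(j)\le0$, the ratio in (I3) is at least $1/(1-\eps)>1$, so this difference is positive. If $z_n(j)\ge1$, the ratio is at most $\lambda/(1-\eps)<1$, so it is negative.
\end{proof}

\subsection{The First Round}

\begin{claim}\label{cl:first}
Round $1$ is regular.
\end{claim}
\begin{proof}
All times below are less than $15$, so Claim~\ref{cl:light} applies.

\emph{Update.}
The first seat goes to a party of maximum weight. Every update party has weight at least $76/300$, which exceeds the weight of every test party and every storage party. The weights of the update parties differ only through the $H$-blocs and $K$-blocs. These contribute at most $2d\eps$ to $U_q$ for $q\ne q_1$, and at least $3d\eps(1-\eps)>2d\eps$ to $U_{q_1}$. Thus $U_{q_1}$ wins. Its weight is at most $76/300+\gamma/100$, so $u_1\in[3.9,4]$.

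\emph{Storage.}
From now until time $7$, the clock funds of the update parties stay below $0.8$, so none of them is affordable. All test parties have clock funds $(x-u_1)/6+x/12$ at time $x$. These reach $1$ at time $4+2u_1/3\in[6.6,6.67]$, so no test party is affordable before time $6.59$. Since $\Delta_{q_1}=0$, no $H$-bloc has paid yet. The storage party $s$ therefore becomes affordable at time
\[
v_1(s)=\frac{1+(\gamma+\eps+\kappa_s)u_1}{w}.
\]
Using $6w=1+4\gamma+12\eps$ and $\kappa_s\le3\eps$, we get $|v_1(s)-6|\le6(0.1\gamma+12\eps)\le\gamma$. Hence each storage party wins exactly once, and then a test party wins at a time $t_1\in[6.59,6.67]$. These bounds give (I1) and (I2). Moreover, $\delta_1(y)=\kappa_{S_y^+}u_1/w$. As $z_1=z_0$, this gives (I3).

\emph{Test.}
Just before time $t_1$, we have $\tau(F_r)=0$ and $\tau(G_r)=u_1$ for all $r\ne q_1$, and $\tau(G_{q_1})=0$. No state has $q_1$ as a successor. Thus \eqref{eq:controlT} equals $0$ for $r=q_1$ and $-\eta u_1<-\eta$ otherwise. By Claim~\ref{cl:light}, memory funds cannot make up this difference. The parties $T_{q_1,0}$ and $T_{q_1,1}$ have equal clock and control funds, so $T_{q_1,b_1}$ wins by Claim~\ref{cl:read}.
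\end{proof}

\subsection{Later Rounds}

\begin{claim}\label{cl:step}
If rounds $1,\dots,n$ are regular, then so is round $n+1$.
\end{claim}
\begin{proof}
Write $q=q_n$ and $q'=q_{n+1}$, and recall that $q'\notin\{q,q_1\}$. By (I1), we can shift the origin of time so that
\[
u_n\in[0,0.5],\qquad v_n(s)\in[2,2.5]\text{ for all }s,\qquad t_n\in[3,3.5].
\]
At the end of round $n$, the times of the last payments are as follows.
\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
Last payment & Blocs\\
\midrule
$t_n$ & $Z$, $Y$, $O_{\ell_q}$, $G_q$, and $F_r$ for $r\ne q'$\\
$t_n$ or $v_n(s)$ & $E_s$\\
$v_n(s)$ & $L_s$, $P_s$, $K_s$, $H_s$\\
$u_n$ & $O_{1-\ell_q}$, and $G_r$ for $r\ne q$\\
$t_{n-1}$ & $F_{q'}$\\
\bottomrule
\end{tabular}
\end{center}
For the last row, note that $F_{q'}$ approves no winner of round $n$. If $n\ge2$, it approves the test party of round $n-1$, whose successor state is $q\ne q'$. If $n=1$, it has never paid. By (I2), we have $t_{n-1}\ge-5$. Hence Claim~\ref{cl:light} applies at all times up to $10$.

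\emph{Update.}
We first show that the next seat goes to an update party. No storage party is affordable before time $7$. To compare an update party with a test party, observe that the former is additionally supported by one $O$-bloc and all $L$-blocs, and the latter by $Y$. As $t_n-v_n(s)\ge1/2$, the difference of their clock funds at a time $x\ge t_n$ is at least
\[
\frac{23}{300}(x-t_n)+\frac1{100}\Bigl(x-t_n+\frac12\Bigr)-\frac{25}{300}(x-t_n)\ \ge\ \frac1{200}\ >\ \frac\gamma6 .
\]
By Claim~\ref{cl:light}, every update party thus has more funds than every test party. By Observation~\ref{obs:avg} and Table~\ref{tab:prices}, the common clock funds of the update parties reach $1$ at a time in $[6,6.5]$. So an update party wins next, at a time
\[
u_{n+1}=6+e\qquad\text{with }e\in[-\gamma,\tfrac12].
\]
The expression \eqref{eq:controlU} equals $\eta(u_n-t_{n-1})\ge2\eta$ for $r=q'$, by (I2). It equals $0$ for $r=q$, and $\eta(u_n-t_n)<0$ for all other $r$. Memory funds are below $\eta$, so the winner is $U_{q'}$.

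\emph{Storage.}
From now until time $9.5$, the clock funds of the update parties are at most $\frac{76}{300}(3.5+\gamma)<0.9$, so none of them is affordable. Both $O$-blocs have just paid, so all test parties have the same clock funds. Let $g\coloneqq\gamma/(\pi+\gamma)\in[5\gamma,6\gamma]$. By Observation~\ref{obs:avg} and Table~\ref{tab:prices}, the clock funds of a storage party $s$ and of the test parties reach $1$ at the respective times
\begin{align*}
D_s&=8+ge+(1-g)\bigl(v_n(s)-2\bigr)\in[8-\gamma,8.5],\\
D_T&=9+\tfrac23e+\tfrac13(t_n-3)\in[9-\gamma,9.5].
\end{align*}
Here we used that $K_s$ did not pay for $U_{q'}$, because $q'\ne q_1$. By Claim~\ref{cl:light}, no test party is affordable before time $9-2\gamma>8.5$. Therefore each storage party wins exactly once, and then a test party wins, at times
\begin{equation}\label{eq:times}
v_{n+1}(s)\in[D_s-\gamma,D_s]\qquad\text{and}\qquad t_{n+1}\in[D_T-\gamma,D_T].
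\end{equation}

\emph{Invariants (I1) and (I2).}
Let $\bar e\coloneqq\max(e,0)$, so that $\bar e\in[0,\frac12]$ and $e\in[\bar e-\gamma,\bar e]$. Each of the numbers $e$, $D_s-8$, and $D_T-9$ is a convex combination of $e$ and a number in $[0,\frac12]$, in which $e$ has coefficient at least $g$. Hence they all lie in $[g\bar e-\gamma,\ g\bar e+\frac{1-g}2]$. By \eqref{eq:times}, the numbers $u_{n+1}-6$, $v_{n+1}(s)-8$, and $t_{n+1}-9$ then lie in a common interval of length $\frac{1-g}2+2\gamma<\frac12$. This is (I1). Further, $u_{n+1}-t_n\ge2.5-\gamma$ and $t_{n+1}-t_n\le6.5$, which gives (I2).

\emph{Invariant (I3).}
Consider a storage party $s$ with cell $y$, just before it wins in round $n+1$. The blocs $P_s$ and $K_s$ last paid at time $v_n(s)$, and the blocs $L_s$ and $E_s$ at time $u_{n+1}$. The bloc $H_s$ last paid at time $u_{n+1}$ if $U_{q'}$ shrinks $y$, and at time $v_n(s)$ otherwise. Let $m_y\coloneqq\pi$ in the first case and $m_y\coloneqq\pi+\eps$ in the second. Since the payments for the seat add up to $1$,
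\[
w\,v_{n+1}(s)=1+m_y\,v_n(s)+(w-m_y)\,u_{n+1}.
\]
Subtracting the equations for $S_y^+$ and $S_y^-$ yields $\delta_{n+1}(y)=\frac{m_y}{w}\delta_n(y)>0$. By the definition of shrinking, $m_{(j,\uparrow)}/m_{(j,\downarrow)}=\lambda^{\Delta_{q'}(j)}$. As $z_{n+1}=z_n+\Delta_{q'}$, invariant (I3) follows.

\emph{Test.}
Just before time $t_{n+1}$, we have $\tau(G_{q'})=u_n$ and $\tau(F_{q'})=u_{n+1}$. For all $r\ne q'$, we have $\tau(G_r)=u_{n+1}$ and $\tau(F_r)=t_n$. Both successors of $q'$ differ from $q'$. Hence \eqref{eq:controlT} equals $\eta(t_n-u_n)\ge2.5\eta$ for both $T_{q',0}$ and $T_{q',1}$, and it is at most $0$ for every other test party. All test parties have the same clock funds, and memory funds are below $\eta$. So one of $T_{q',0}$ and $T_{q',1}$ wins, and by Claim~\ref{cl:read} it is $T_{q',b_{n+1}}$.
\end{proof}

By Claims~\ref{cl:first} and~\ref{cl:step}, all rounds are regular. This proves Theorem~\ref{thm:sim}.\qed

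\end{document}
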